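# A short proof of the classification of gauge-invariant ideals in twisted relative Cuntz–Krieger algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gauge-invariant ideals of a twisted relative Cuntz–Krieger algebra of a finitely aligned $k$-graph are indexed by pairs consisting of a hereditary, relatively saturated set of vertices and a satiated collection of finite exhaustive sets. We give a short, self-contained proof of this theorem in full generality. An induction on degree replaces the analysis of the core by matrix units, and a finite extremal argument replaces the construction of boundary paths or filters.

## 1. Introduction

### Previous results

Sims [8, Theorem 5.5] classified the gauge-invariant ideals of the Cuntz–Krieger algebra of a finitely aligned $k$-graph, building on [6] and [7]. Whitehead [10, Theorem 5.3.2] extended the classification to all twisted relative algebras $C^*(\Lambda,c;\mathcal E)$. The most economical proof of the full theorem known to me is that of Sims, Whitehead and Whittaker [9, Theorem 4.6].

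Clark and Pangalela [2] later translated the untwisted classification into conditions on edges. Dessi and Kakariadis [3] and Bilich [1] classified gauge-invariant ideals for product systems, under hypotheses that cover row-finite graphs but not all finitely aligned graphs.

The proofs in [9] and [10] rest on two substantial constructions.

1. **Matrix units for the core.** Following [6], one enlarges each finite set $E$ of paths to a finite set $\Pi E$ with a closure property and orthogonalises the corresponding range projections. One then builds matrix units and determines which of them vanish. This gives a gauge-invariant uniqueness theorem.
2. **Compatible boundary paths or filters.** Following [7, Lemma 4.7], one constructs these by an infinite diagonal recursion. Limits along them in the path representation show that certain projections are nonzero.

### What is new

The theorem is known. The contribution is a proof that uses neither construction. Proposition 3 replaces the first and Proposition 4 replaces the second. The uniqueness theorem and the identification of the quotients, which were steps in the earlier proofs, become corollaries.

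No result about $k$-graphs or their algebras is quoted. From general $C^*$-algebra theory we use only textbook facts, chiefly these:

- universal algebras generated by partial isometries exist;
- injective $*$-homomorphisms are isometric;
- averaging over a compact group action is faithful on positive elements.

### Ideas taken from elsewhere

The elementary facts in Sections 2 and 3 appear in [6, 7, 9, 10] and are reproved here. Filtering a core by degree, and lowering the degree by compression, are known techniques for a single $C^*$-correspondence; see Katsura [5] and Kakariadis [4]. Testing membership of an ideal in the path representation comes from [9, 10]. Observation $(\ast)$ in Section 5 is a variant of a lemma used to prove [7, Lemma 4.7].

## 2. Definitions and statement

Ideals are closed and two-sided. We allow the empty graph and the zero algebra.

### Graphs

A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Morphisms are called paths, and $r,s$ denote range and source. The paths of degree $0$ are the identities, and they form the vertex set $\Lambda^0$. Products of sets of paths, such as $v\Lambda$, $\lambda G$ and $E\Lambda$, consist of all composites that are defined.

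Put
$$\operatorname{MCE}(\mu,\nu)=\{\lambda\in\mu\Lambda\cap\nu\Lambda: d(\lambda)=d(\mu)\vee d(\nu)\}.$$
We always assume that $\Lambda$ is *finitely aligned*, meaning that these sets are finite. Unique factorisation gives left cancellation and
$$\mu\Lambda\cap\nu\Lambda=\bigsqcup_{\lambda\in\operatorname{MCE}(\mu,\nu)}\lambda\Lambda. \tag{1}$$

For $E\subseteq v\Lambda$ and $\mu\in v\Lambda$, let
$$\operatorname{Ext}(\mu;E)=\{\alpha:\mu\alpha\in\operatorname{MCE}(\mu,\lambda)\text{ for some }\lambda\in E\}.$$
By (1), for $\tau\in s(\mu)\Lambda$,
$$\mu\tau\in E\Lambda\iff\tau\in\operatorname{Ext}(\mu;E)\Lambda. \tag{2}$$

The set $E\subseteq v\Lambda$ is *exhaustive* if every $\mu\in v\Lambda$ has an extension in $E\Lambda$. Equivalently, $\operatorname{Ext}(\mu;E)\ne\emptyset$ for every $\mu\in v\Lambda$. Let $\operatorname{FE}(\Lambda)$ consist of all finite exhaustive sets $E\subseteq v\Lambda\setminus\{v\}$, for $v\in\Lambda^0$. Such a set is nonempty, and we write $r(E)=v$.

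A collection $\mathcal B\subseteq\operatorname{FE}(\Lambda)$ is *satiated* if, for each $G\in\mathcal B$ with $r(G)=v$, it contains:

- **(S1)** every finite $E$ with $G\subseteq E\subseteq v\Lambda\setminus\{v\}$;
- **(S2)** $\operatorname{Ext}(\mu;G)$ for every $\mu\in v\Lambda\setminus G\Lambda$;
- **(S3)** every set obtained by replacing each path of $G$ by one of its initial segments of nonzero degree;
- **(S4)** every set $(G\setminus G')\cup\bigcup_{\lambda\in G'}\lambda G_\lambda$, where $G'\subseteq G$, $G_\lambda\in\mathcal B$ and $r(G_\lambda)=s(\lambda)$.

The collection $\operatorname{FE}(\Lambda)$ is itself satiated. Operations (S1) and (S3) only enlarge $G\Lambda$. For (S2), use (2) and finite alignment. For (S4), extend a given path to some $\lambda\tau$ with $\lambda\in G$, and if $\lambda\in G'$ extend $\tau$ into $G_\lambda\Lambda$. Hence every $\mathcal E\subseteq\operatorname{FE}(\Lambda)$ lies in a smallest satiated collection $\overline{\mathcal E}$.

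A set $H\subseteq\Lambda^0$ is *hereditary* if $r(\lambda)\in H$ implies $s(\lambda)\in H$. In that case
$$\Gamma_H=\Lambda\setminus\Lambda H=\{\lambda:s(\lambda)\notin H\}$$
is closed under composition and contains all factors of its paths. So it is a finitely aligned $k$-graph, with $\operatorname{MCE}_{\Gamma_H}(\mu,\nu)=\operatorname{MCE}(\mu,\nu)\cap\Gamma_H$.

### Algebras

Fix a *2-cocycle* $c$. This is a $\mathbb T$-valued function on composable pairs with
$$c(\lambda,\mu)c(\lambda\mu,\nu)=c(\mu,\nu)c(\lambda,\mu\nu),\qquad c(r(\lambda),\lambda)=c(\lambda,s(\lambda))=1.$$
Its restriction to $\Gamma_H$ is also denoted by $c$.

A Toeplitz–Cuntz–Krieger $(\Lambda,c)$-family, or *$\Lambda$-family* for short, is a family $t=(t_\lambda)_{\lambda\in\Lambda}$ in a $C^*$-algebra such that, with $p_\lambda=t_\lambda t_\lambda^*$:

- **(T1)** the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
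- **(T2)** $t_\mu t_\nu=c(\mu,\nu)t_{\mu\nu}$ when $s(\mu)=r(\nu)$;
- **(T3)** $t_\mu^*t_\mu=t_{s(\mu)}$;
- **(T4)** $p_\mu p_\nu=\sum_{\lambda\in\operatorname{MCE}(\mu,\nu)}p_\lambda$.

The $t_\lambda$ are partial isometries and the projections $p_\lambda$ commute. For a finite, possibly empty, set $E\subseteq v\Lambda$, put
$$Q_t(v,E)=t_v\prod_{\lambda\in E}(1-p_\lambda),$$
where $1$ is an adjoined unit. When $v\notin E$ we call this a *gap projection*. In particular, $t_v=Q_t(v,\emptyset)$ is a gap projection. For $E\in\operatorname{FE}(\Lambda)$ we write $Q_t(E)=Q_t(r(E),E)$. We omit the subscript $t$ when it is clear.

For $\mathcal E\subseteq\operatorname{FE}(\Lambda)$, the algebra
$$A=C^*(\Lambda,c;\mathcal E)$$
is the universal $C^*$-algebra generated by a $\Lambda$-family $u$ with $Q_u(E)=0$ for all $E\in\mathcal E$.

A *gauge action* on the algebra $C^*(t)$ generated by $t$ is a strongly continuous action $\gamma$ of $\mathbb T^k$ with $\gamma_z(t_\lambda)=z^{d(\lambda)}t_\lambda$. By universality, $A$ has a gauge action. So does its quotient by any gauge-invariant ideal.

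### The theorem

Call a pair $(H,\mathcal B)$ *admissible* if:

- **(A1)** $H\subseteq\Lambda^0$ is hereditary, and $r(E)\in H$ whenever $E\in\overline{\mathcal E}$ and $s(E)\subseteq H$;
- **(A2)** $\mathcal B\subseteq\operatorname{FE}(\Gamma_H)$ is satiated in $\Gamma_H$;
- **(A3)** $E\cap\Gamma_H\in\mathcal B$ whenever $E\in\overline{\mathcal E}$ and $r(E)\notin H$.

These are exactly the pairs forming the set $\mathrm{SH}_{\mathcal E}\times\mathrm S(\Lambda)$ of [10]. Let $I_{H,\mathcal B}$ be the ideal of $A$ generated by
$$\{u_v:v\in H\}\cup\{Q_u(E):E\in\mathcal B\}.$$
It is gauge-invariant, because its generators are fixed by the gauge action.

**Theorem.** *Let $\Lambda$ be a finitely aligned $k$-graph, $c$ a 2-cocycle and $\mathcal E\subseteq\operatorname{FE}(\Lambda)$. The map $(H,\mathcal B)\mapsto I_{H,\mathcal B}$ is a bijection from the admissible pairs onto the gauge-invariant ideals of $C^*(\Lambda,c;\mathcal E)$. Its inverse sends $I$ to the pair*
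$$H_I=\{v\in\Lambda^0:u_v\in I\},\qquad \mathcal B_I=\{E\in\operatorname{FE}(\Gamma_{H_I}):Q_u(E)\in I\}.$$

## 3. Elementary identities

Let $t$ be a $\Lambda$-family. By (T2) and (T3),
$$t_{r(\mu)}t_\mu=t_\mu=t_\mu t_{s(\mu)},\qquad t_\mu^*t_{\mu\alpha}\in\mathbb T\,t_\alpha,\qquad p_{\mu\alpha}=t_\mu p_\alpha t_\mu^*.$$
A *monomial* is an element $t_\mu t_\nu^*$ with $s(\mu)=s(\nu)$. Writing $t_\nu^*t_\sigma=t_\nu^*p_\nu p_\sigma t_\sigma$ and applying (T4), we see that a product of two monomials satisfies
$$(t_\mu t_\nu^*)(t_\sigma t_\tau^*)\in\operatorname{span}\{t_{\mu\alpha}t_{\tau\beta}^*:\nu\alpha=\sigma\beta\in\operatorname{MCE}(\nu,\sigma)\}. \tag{3}$$
Hence the monomials span a dense $*$-subalgebra of $C^*(t)$.

**Lemma 1.** *Let $E\subseteq v\Lambda$ be finite.*

(a) *If $\mu\in E\Lambda$ or $r(\mu)\neq v$, then $Q(v,E)t_\mu=0$.*

(b) *If $x\in C^*(t)$ and $xt_\lambda=0$ for all $\lambda\in E$, then $xQ(v,E)=xt_v$.*

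(c) *If $\mu\in v\Lambda$, then $t_\mu^*Q(v,E)t_\mu=Q(s(\mu),\operatorname{Ext}(\mu;E))$.*

*Proof.* The factors of $Q(v,E)$ commute. For (a), one of them annihilates $t_\mu$. For (b), we have $x(1-p_\lambda)=x$ for all $\lambda\in E$.

For (c), fix $\lambda\in E$ and let $\alpha$ range over $\operatorname{Ext}(\mu;\{\lambda\})$. Then
$$p_\lambda t_\mu=p_\lambda p_\mu t_\mu=\sum_\alpha p_{\mu\alpha}t_\mu=t_\mu\sum_\alpha p_\alpha.$$
These $\alpha$ have a common degree, so the $p_\alpha$ are orthogonal by (T4). Thus $(1-p_\lambda)t_\mu=t_\mu\prod_\alpha(1-p_\alpha)$. Apply this to each $\lambda\in E$ and multiply on the left by $t_\mu^*$. ∎

**Lemma 2.** *The collection $\mathcal N(t)=\{E\in\operatorname{FE}(\Lambda):Q_t(E)=0\}$ is satiated. If all vertex projections of $t$ are nonzero, then every finite $E\subseteq v\Lambda\setminus\{v\}$ with $Q_t(v,E)=0$ belongs to $\mathcal N(t)$.*

*Proof.* Let $E$ be obtained from $G\in\mathcal N(t)$ by one of (S1)–(S4). We know that $E\in\operatorname{FE}(\Lambda)$. For (S2), Lemma 1(c) gives $Q(E)=0$.

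For the other operations it suffices to show that $Q(E)t_\lambda=0$ for all $\lambda\in G$, since Lemma 1(b) then gives $Q(E)=Q(E)Q(G)=0$. If $\lambda\in E\Lambda$, use Lemma 1(a). Otherwise the operation is (S4) and $\lambda\in G'$. Then $x=Q(E)t_\lambda$ satisfies $xt_\alpha=0$ for all $\alpha\in G_\lambda$ by Lemma 1(a). So $x=xQ(G_\lambda)=0$ by Lemma 1(b).

For the second assertion, suppose $E$ is not exhaustive. Then $\operatorname{Ext}(\mu;E)=\emptyset$ for some $\mu\in v\Lambda$, and Lemma 1(c) gives $t_\mu^*Q(v,E)t_\mu=t_{s(\mu)}\neq0$. ∎

## 4. Gap projections detect gauge-invariant ideals

**Proposition 3.** *Let $t$ be a $\Lambda$-family such that $C^*(t)$ has a gauge action. If a gauge-invariant ideal $J$ of $C^*(t)$ contains no nonzero gap projection, then $J=0$.*

*Proof.* Let $q:C^*(t)\to C^*(t)/J$ be the quotient map. By hypothesis, $q$ is isometric on $\mathbb CQ$ for every gap projection $Q$.

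Let $K_n$ be the span of the monomials $t_\mu t_\nu^*$ with $d(\mu)=d(\nu)=n$. By (3), $K_mK_n\subseteq K_{m\vee n}$. So for each $N\in\mathbb N^k$,
$$D_N=\overline{\sum_{n\le N}K_n}$$
is a $C^*$-subalgebra of $C^*(t)$.

Suppose $d(\lambda)=m$. If $d(\mu)\ge m$, then $t_\lambda^*t_\mu$ is zero unless $\mu=\lambda\mu'$, in which case it is a multiple of $t_{\mu'}$. Therefore
$$t_\lambda^*K_nt_\lambda=t_\lambda^*(p_\lambda K_n)t_\lambda\subseteq t_\lambda^*K_{m\vee n}t_\lambda\subseteq K_{(m\vee n)-m}.$$
Consequently
$$t_\lambda^*D_Nt_\lambda\subseteq D_{N-d(\lambda)}\qquad\text{whenever } d(\lambda)\le N. \tag{4}$$

We prove that $J\cap D_N=0$ by induction on $N_1+\dots+N_k$. Let $x\in J\cap D_N$. If $0\ne d(\lambda)\le N$, then $t_\lambda^*x^*xt_\lambda\in J\cap D_{N-d(\lambda)}=0$, by (4) and the inductive hypothesis. Thus
$$xt_\lambda=0\qquad\text{whenever }0\neq d(\lambda)\le N. \tag{5}$$
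For $N=0$ this is vacuous, so the argument below also covers the base case.

Fix $v\in\Lambda^0$ and $\varepsilon>0$. Choose a finite linear combination $y$ of monomials $t_\mu t_\nu^*$ with $d(\mu)=d(\nu)\le N$ such that $\|x-y\|<\varepsilon$. Let $E$ be the set of those $\nu\in v\Lambda\setminus\{v\}$ that occur in $y$, and put $Q=Q(v,E)$.

By (5) and Lemma 1(b), $xQ=xt_v$. By Lemma 1(a), $t_\nu^*Q=0$ for every $\nu\neq v$ that occurs in $y$. If $\nu=v$, then $\mu=v$ as well. Hence $yQ\in\mathbb CQ$. Since $q(x)=0$,
$$\|xt_v\|=\|xQ\|\le\|yQ\|+\varepsilon=\|q(yQ)\|+\varepsilon=\|q((y-x)Q)\|+\varepsilon\le2\varepsilon.$$
So $xt_v=0$ for every vertex $v$. Then $x$ annihilates every monomial, so $xx^*=0$ and $x=0$. This completes the induction.

It follows that $q$ is isometric on each $D_N$, and hence on $D=\overline{\bigcup_ND_N}$. Thus $J\cap D=0$.

The average $\Phi(a)=\int_{\mathbb T^k}\gamma_z(a)\,dz$ fixes the monomials $t_\mu t_\nu^*$ with $d(\mu)=d(\nu)$ and kills the others, so it takes values in $D$. Since $J$ is gauge-invariant, $\Phi(J)\subseteq J$. For $a\in J$ we therefore have $\Phi(a^*a)\in J\cap D=0$. As $\Phi$ is faithful, $a=0$. ∎

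## 5. A satiated collection forces no further relations

Let $(\xi_\nu)_{\nu\in\Lambda}$ be the standard basis of $\ell^2(\Lambda)$. Define the *path family* $T$ by
$$T_\mu\xi_\nu=\begin{cases}c(\mu,\nu)\,\xi_{\mu\nu}&\text{if }s(\mu)=r(\nu),\\0&\text{otherwise.}\end{cases}$$
Each $T_\mu$ is a partial isometry from $\ell^2(s(\mu)\Lambda)$ onto $\ell^2(\mu\Lambda)$, and $T_v$ is the projection onto $\ell^2(v\Lambda)$. This gives (T1) and (T3). Relation (T2) is the cocycle identity, and (T4) is (1). So $T$ is a $\Lambda$-family, and $Q_T(v,E)$ is the projection onto $\ell^2(v\Lambda\setminus E\Lambda)$.

**Proposition 4.** *Let $\mathcal B\subseteq\operatorname{FE}(\Lambda)$ be satiated, and let $J$ be the ideal of $C^*(T)$ generated by $\{Q_T(G):G\in\mathcal B\}$. If $E\subseteq v\Lambda\setminus\{v\}$ is finite and $Q_T(v,E)\in J$, then $E\in\mathcal B$. In particular, since $\emptyset\notin\mathcal B$, no $T_v$ lies in $J$.*

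*Proof.* Call $\lambda\in v\Lambda$ *covered* if either $\lambda\in E\Lambda$, or $\lambda G\subseteq E\Lambda$ for some $G\in\mathcal B$ with $r(G)=s(\lambda)$. We first observe:

> $(\ast)$ If $G\in\mathcal B$, $r(G)=s(\lambda)$, and $\lambda\alpha$ is covered for every $\alpha\in G$, then $\lambda$ is covered.

Indeed, let $G'=\{\alpha\in G:\lambda\alpha\notin E\Lambda\}$. For each $\alpha\in G'$, choose $G_\alpha\in\mathcal B$ with $r(G_\alpha)=s(\alpha)$ and $\lambda\alpha G_\alpha\subseteq E\Lambda$. The set $F\in\mathcal B$ produced by (S4) satisfies $\lambda F\subseteq E\Lambda$.

It suffices to prove that $v$ is covered. For then, since $v\notin E\Lambda$, some $G\in\mathcal B$ is contained in $E\Lambda$. Shortening its paths by (S3) gives a subset of $E$ that belongs to $\mathcal B$, and (S1) gives $E\in\mathcal B$.

Suppose that $v$ is not covered. Since $Q_T(v,E)\in J$ and the monomials span a dense subspace, we can find a finite sum with
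$$\Big\|Q_T(v,E)-\sum_{i=1}^na_ib_i\Big\|<1,\qquad b_i=Q_T(G_i)\,T_{\mu_i}T_{\nu_i}^*, \tag{6}$$
where $a_i\in C^*(T)$, $G_i\in\mathcal B$ and $s(\mu_i)=s(\nu_i)$. Among the uncovered paths $\lambda\in v\Lambda$, choose one for which
$$Z(\lambda)=\{i: b_iT_\lambda=0\}\subseteq\{1,\dots,n\}$$
has as many elements as possible.

Since $\lambda\notin E\Lambda$, the projection $Q_T(v,E)$ fixes $\xi_\lambda$. By (6), there is an index $j$ with $b_j\xi_\lambda\ne0$. As $\xi_\lambda=T_\lambda\xi_{s(\lambda)}$, we have $j\notin Z(\lambda)$. The form of $b_j$ also shows that $\lambda=\nu_j\tau$ for some $\tau$, and that
$$\sigma:=\mu_j\tau\in r(G_j)\Lambda\setminus G_j\Lambda.$$

By (S2), $\operatorname{Ext}(\sigma;G_j)$ belongs to $\mathcal B$, and its range is $s(\sigma)=s(\lambda)$. By $(\ast)$, it contains a path $\alpha$ such that $\lambda\alpha$ is uncovered. Since $\sigma\alpha\in G_j\Lambda$, Lemma 1(a) gives
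$$b_jT_{\lambda\alpha}\in\mathbb C\,Q_T(G_j)T_{\sigma\alpha}=\{0\}.$$
Moreover $Z(\lambda)\subseteq Z(\lambda\alpha)$, because $T_{\lambda\alpha}$ is a multiple of $T_\lambda T_\alpha$. Hence $Z(\lambda\alpha)\supseteq Z(\lambda)\cup\{j\}$, contradicting the choice of $\lambda$. ∎

## 6. Proof of the theorem

**Extension by zero.** Let $H$ be hereditary, and suppose that $(t_\lambda)_{\lambda\in\Lambda}$ vanishes outside $\Gamma=\Gamma_H$. Then $t$ is a $\Lambda$-family if and only if $t|_\Gamma$ is a $\Gamma$-family. Indeed, a path with a factor outside $\Gamma$ lies outside $\Gamma$. So an instance of (T1)–(T4) whose given paths are not all in $\Gamma$ reads $0=0$, and the remaining instances are the relations for $\Gamma$. For such a family and a finite set $E\subseteq v\Lambda$,
$$Q_t(v,E)=\begin{cases}0&\text{if }v\in H,\\ Q_{t|_\Gamma}(v,E\cap\Gamma)&\text{if }v\notin H.\end{cases} \tag{7}$$

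**Step 1. For every ideal $I$ of $A$, the pair $(H_I,\mathcal B_I)$ is admissible and determines which gap projections lie in $I$.**

Put $t_\lambda=u_\lambda+I$, $H=H_I$ and $\Gamma=\Gamma_H$. By (T3), $t_\lambda=0$ if and only if $s(\lambda)\in H$. Since $t_\lambda=t_{r(\lambda)}t_\lambda$, the set $H$ is hereditary.

The collection $\mathcal N(t)$ contains $\mathcal E$, so by Lemma 2 it contains $\overline{\mathcal E}$. If $E\in\overline{\mathcal E}$ and $s(E)\subseteq H$, then $t_{r(E)}=Q_t(E)=0$. This proves (A1).

The restriction $t|_\Gamma$ is a $\Gamma$-family with nonzero vertex projections, and $\mathcal B_I=\mathcal N(t|_\Gamma)$. So Lemma 2 gives (A2). The second assertion of Lemma 2, together with (7), shows that for finite $E\subseteq v\Lambda\setminus\{v\}$,
$$Q_u(v,E)\in I\iff v\in H_I\ \text{ or }\ E\cap\Gamma_{H_I}\in\mathcal B_I. \tag{8}$$
Applying (8) to $E\in\overline{\mathcal E}\subseteq\mathcal N(t)$ gives (A3).

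**Step 2. If $I$ is gauge-invariant, then $I=I_{H_I,\mathcal B_I}$.**

Let $I_0=I_{H_I,\mathcal B_I}$. By definition $I_0\subseteq I$, and $I_0$ contains $u_v$ for $v\in H_I$ and $Q_u(E)$ for $E\in\mathcal B_I$. Hence $H_{I_0}=H_I$ and $\mathcal B_{I_0}=\mathcal B_I$. By (8), the ideals $I_0$ and $I$ contain the same gap projections. So the gauge-invariant ideal $I/I_0$ of $A/I_0$ contains no nonzero gap projection of the family $(u_\lambda+I_0)$. Proposition 3 gives $I=I_0$.

**Step 3. If $(H,\mathcal B)$ is admissible and $I=I_{H,\mathcal B}$, then $(H_I,\mathcal B_I)=(H,\mathcal B)$.**

Let $T$ be the path family of $\Gamma=\Gamma_H$, and let $J$ be the ideal of $C^*(T)$ generated by $\{Q_T(G):G\in\mathcal B\}$. Extend the $\Gamma$-family $(T_\lambda+J)_{\lambda\in\Gamma}$ by zero to a $\Lambda$-family $t$. By (7) and (A3), $Q_t(E)=0$ for all $E\in\mathcal E$. So there is a homomorphism
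$$\pi:A\to C^*(T)/J,\qquad \pi(u_\lambda)=t_\lambda.$$
It kills the generators of $I$, so $I\subseteq\ker\pi$.

By Proposition 4 applied to $\Gamma$, we have $\pi(u_v)\ne0$ for $v\notin H$, and $\pi(Q_u(E))\neq0$ for $E\in\operatorname{FE}(\Gamma)\setminus\mathcal B$. None of these elements can therefore lie in $I$. Since $I$ contains its generators, $H_I=H$ and $\mathcal B_I=\mathcal B$.

Steps 1–3 show that the two maps in the theorem are well defined and mutually inverse. ∎

## 7. Consequences

Parts (a)–(c) below were ingredients of the earlier proof; compare [10, Theorems 3.4.16, 4.6.1 and 5.2.4]. Part (d) describes the order on the ideals, as [8] does for $C^*(\Lambda)$.

**Corollary 5.**

(a) *Every $u_v$ is nonzero. For $E\in\operatorname{FE}(\Lambda)$, we have $Q_u(E)=0$ if and only if $E\in\overline{\mathcal E}$.*

(b) *Let $t$ be a $\Lambda$-family with $\mathcal E\subseteq\mathcal N(t)$. The canonical map $A\to C^*(t)$ is injective if and only if $C^*(t)$ has a gauge action, every $t_v$ is nonzero, and $\mathcal N(t)=\overline{\mathcal E}$.*

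(c) *For every admissible pair there is a canonical isomorphism $A/I_{H,\mathcal B}\cong C^*(\Gamma_H,c;\mathcal B)$.*

(d) *For admissible pairs, $I_{H,\mathcal B}\subseteq I_{H',\mathcal B'}$ if and only if $H\subseteq H'$ and $E\cap\Gamma_{H'}\in\mathcal B'$ for every $E\in\mathcal B$ with $r(E)\notin H'$.*

*Proof.* (a) The pair $(\emptyset,\overline{\mathcal E})$ is admissible, and its ideal is $0$ by Lemma 2. Apply Step 3.

(b) The conditions are necessary by (a) and the existence of the gauge action on $A$. If they hold, the kernel is gauge-invariant and its pair is $(\emptyset,\overline{\mathcal E})$, so it is zero.

(c) By extension by zero, (7) and (A3), both algebras are universal for $\Gamma_H$-families $t$ with $Q_t(E)=0$ for all $E\in\mathcal B$.

(d) Apply Step 3 and (8), with $I=I_{H',\mathcal B'}$, to the generators of $I_{H,\mathcal B}$. ∎

**Remark.** The diagonal recursion in [7, Lemma 4.7] uses the countability of $\Lambda$. No argument above does, so the theorem and Corollary 5 also hold for uncountable finitely aligned $k$-graphs.
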